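\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CscK metrics on Galois coverings: a short proof]
{A short proof of the existence of cscK metrics on ramified Galois coverings}
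\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arezzo-Della Vedova-Shi \cite{ADS} on constant scalar curvature K\"ahler (cscK) metrics on ramified Galois coverings. The argument works with smooth potentials only, and needs neither the log K-energy nor spaces of finite energy. We make explicit a klt condition which the original proof uses but the printed statement omits, and we show by an example that the statement is false without it.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the construction of cscK metrics on ramified Galois coverings found by Arezzo-Della Vedova-Shi \cite{ADS}. We begin with the setting. Throughout, $M$ and $N$ are compact connected K\"ahler manifolds of dimension $n$, and $f:M\to N$ is a finite Galois covering, that is, the quotient map by a finite group $G\subset Aut(M)$.

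One would like to transfer canonical metrics from a K\"ahler class $[\om_N]$ to the class $[f^*\om_N]$, although the form $f^*\om_N$ degenerates where $f$ ramifies. For K\"ahler-Einstein metrics on Fano manifolds, results of this kind are due to Arezzo-Ghigi-Pirola \cite{AGP}, Ghigi-Koll\'ar \cite{GhKo} and Li-Sun \cite{LS}. General K\"ahler classes were treated in \cite{ADS} by means of the estimates of Chen-Cheng \cite{CC1,CC2}. Algebraic counterparts are due to Dervan \cite{Der} and Dervan-Papazachariou \cite{DP}.

Some notation is needed for the statement. Let $R_f$ be the divisor of the Jacobian of $f$, and let $B_f=\sum_i(1-\frac1{d_i})B_i$ be the branching divisor, where $d_i$ is the ramification index over $B_i$. Thus $R_f=f^*B_f$ and $K_M=f^*(K_N+B_f)$. Put $B_\delta:=\delta B_f$. Choose defining sections $s_i$ of the $B_i$ and smooth hermitian metrics on the corresponding line bundles. The \emph{log canonical threshold} $\lct(B_f)$ is the supremum of those $\delta$ for which
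\begin{equation}\label{eq:klt}
\int_N \prod_i|s_i|^{-2\delta(1-1/d_i)}\,\om_N^n<\infty .
\end{equation}
It is standard \cite{Ko} that \eqref{eq:klt} holds exactly when $\delta<\lct(B_f)$, that is, when the pair $(N,B_\delta)$ is klt.

\begin{theorem}\label{thm:main}
Let $f:M\to N$ be a finite ramified Galois covering, and let $\om_N$ be a K\"ahler form on $N$ whose K-energy is bounded from below. Suppose that there is $\delta_0\in[1,\lct(B_f))$ for which
\begin{equation}\label{eq:nef}
K_N+B_{\delta_0}\quad\text{and}\quad
\frac{n(K_N+B_{\delta_0})\cdot[\om_N]^{n-1}}{[\om_N]^n}[\om_N]-(n-1)(K_N+B_{\delta_0})
\end{equation}
are nef. Then $[f^*\om_N]$ contains a $G$-invariant cscK metric.
\end{theorem}

This is \cite[Theorem 1.1]{ADS} with one correction: the range printed there is $1\le\delta_0<\min_i\frac{d_i}{d_i-1}$. One always has
$$1<\lct(B_f)\le\min_i\frac{d_i}{d_i-1}$$
(see Section \ref{sec:prelim} for the first inequality), but the second inequality can be strict. The proof in \cite[Section 4]{ADS} rests on the positivity of the log-$\alpha$-invariant of $(N,B_{\delta_0})$. Testing that invariant on the zero potential shows that its positivity requires \eqref{eq:klt} for $\delta=\delta_0$. So Theorem \ref{thm:main} covers every case in which the original argument applies. We do not prove the statement in the larger range, because it is false there:

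\begin{proposition}\label{prop:counter}
There is a Galois covering $f:M\to N$ of compact K\"ahler fivefolds, with group $S_4$ and all $d_i=2$, and a K\"ahler form $\om_N$, such that:
\begin{enumerate}
\item both classes in \eqref{eq:nef} vanish for $\delta_0=\frac53\in[1,2)$;
\item the K-energy of $[\om_N]$ is bounded from below;
\item no K\"ahler class of $M$ contains a cscK metric.
\end{enumerate}
\end{proposition}

The two ranges coincide when $\sum_iB_i$ has normal crossings. Hence:

\begin{corollary}
Theorem 1.1 of \cite{ADS} holds exactly as printed if $\delta_0=1$, or if $\sum_iB_i$ has normal crossings. The latter case includes all cyclic coverings branched along a smooth divisor.
\end{corollary}

The proof in \cite{ADS} pushes invariant potentials down to $N$, where they become singular. It identifies the K-energy of $M$ with a log K-energy on $N$ by a computation along the ramification divisor, proves that this functional is proper using the log-$\alpha$-invariant, and extends the properness to the finite energy space $\mathcal E^1$ by pluripotential theory.

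We go in the opposite direction and pull smooth potentials up from $N$, so that none of these steps is needed. Writing $\Ent$ for the entropy on $M$, the scheme is:
\begin{align*}
&\text{K-energy bounded from below on }N\\
&\qquad\Longrightarrow\ \hat J_{-f^*\Ric(\om_N)}\ge-\tfrac{\delta}{\delta-1}\Ent-C
\ \text{ for pulled-back potentials}\\
&\qquad\Longrightarrow\ \text{the same inequality for all $G$-invariant potentials}\\
&\qquad\Longrightarrow\ \text{the K-energy of $M$ controls $\Ent$ on $G$-invariant potentials.}
\end{align*}
The first step is Jensen's inequality. The second uses Yau's theorem and the Poincar\'e inequality. The third is a linear combination with the known lower bound for the $J$-functional. The outcome is an entropy bound, which is exactly what the estimates of Chen-Cheng take as input. As in \cite{ADS}, the general theorems on the $J$-equation and on Chen's continuity path are quoted. No result of \cite{ADS} is used.

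\begin{remark}
Several ideas are borrowed. The interpolation in $\delta$ comes from \cite{LS,ADS}, and the pairing of the $\alpha$-invariant with the $J$-equation from Song-Weinkove \cite{SW} and Li-Shi-Yao \cite{LSY}. Integrability of a negative power of the Jacobian was used for the Ding functional in \cite{AGP}. Approximating a potential by first approximating its volume form is the method of Berman-Darvas-Lu \cite{BDL}. Our observation is that on $M$ the limit is a smooth K\"ahler metric, so that convergence follows from the integration by parts in Calabi's uniqueness argument.
\end{remark}

Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:K} contains the first two steps above, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:examples}, which is not needed for that proof, discusses dihedral coverings and proves Proposition \ref{prop:counter}.

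\section{Preliminaries}\label{sec:prelim}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\Ric(\om)=-dd^c\log\om^n$. The scalar curvature is $s(\om)=\tr_\om\Ric(\om)$, and $\underline s$ is its average. Since Theorem \ref{thm:main} is unaffected by scaling $\om_N$, we assume $\int_Mf^*\om_N^n=1$.

A standard patching argument shows that $[f^*\om_N]$ is a K\"ahler class. As $f$ is finite, $N$ has a finite open cover $\{U_a\}$ such that each $f^{-1}(U_a)$ lies in a disjoint union of coordinate balls, and so carries a smooth strictly plurisubharmonic function $v_a$. Let $\{\tau_a\}$ be a subordinate partition of unity and $v=\sum_a(f^*\tau_a)v_a$. On $\ker df$ the derivatives of $f^*\tau_a$ do not contribute to $dd^cv$, which is therefore positive there. By compactness of the unit tangent bundle, $f^*\om_N+\epsilon\, dd^cv>0$ for small $\epsilon>0$. Averaging over $G$, we get a $G$-invariant K\"ahler form $\om$ and a smooth $G$-invariant function $\varphi_0$ with
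$$f^*\om_N=\om+dd^c\varphi_0 .$$

Set $\rho:=f^*\om_N^n/\om^n$. This function is smooth and $G$-invariant. Locally it is $|\mathrm{Jac}\,f|^2$ times a smooth positive function, and so is $f^*\prod_i|s_i|^{2(1-1/d_i)}$, because $f^*B_f=R_f$. By a change of variables, \eqref{eq:klt} is thus equivalent to
\begin{equation}\label{eq:rho}
\int_M\rho^{1-\delta}\,\om^n<\infty .
\end{equation}
Small negative powers of a nonzero holomorphic function are locally integrable, so $\lct(B_f)>1$.

Let $\om_\varphi=\om+dd^c\varphi$ and $\cH=\{\varphi\in C^\infty(M;\R)\,|\,\om_\varphi>0\}$, and let $\cH^G\subset\cH$ consist of the invariant potentials. For a smooth closed real $(1,1)$-form $\theta$, put $c_\theta=n[\theta]\cdot[\om]^{n-1}/[\om]^n$. The functional $\hat J_\theta$ is defined on all of $C^\infty(M;\R)$ by $\hat J_\theta(0)=0$ and
\begin{equation}\label{eq:J}
\frac{d}{dt}\hat J_\theta(\varphi_t)=\int_M\dot\varphi_t\,
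\big(n\,\theta\wedge\om_{\varphi_t}^{n-1}-c_\theta\,\om_{\varphi_t}^n\big).
\end{equation}
It is linear in $\theta$, and it does not change when a constant is added to $\varphi$. The Chen-Tian formula \cite{Ch00} for the K-energy reads
\begin{equation}\label{eq:CT}
\cK=\Ent+\hat J_{-\Ric(\om)},\qquad
\Ent(\varphi):=\int_M\log\frac{\om_\varphi^n}{\om^n}\ \om_\varphi^n .
\end{equation}
The same formulas on $(N,\om_N)$ define the K-energy $\cK^N$. With $0\log0=0$, the entropy makes sense for every smooth $\varphi$ with $\om_\varphi\ge0$. For such $\varphi$ and any $g\in L^1(\om^n)$, Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
\int_Mg\,\om_\varphi^n\le\Ent(\varphi)+\log\int_Me^g\,\om^n .
\end{equation}

By Tian \cite[Proposition 2.1]{Tian}, there is $\alpha>0$ such that $\int_Me^{\alpha(\sup\varphi-\varphi)}\om^n$ is bounded on $\cH$. Moreover $\hat J_\om$ is Aubin's functional $I-J$, which lies between $0$ and $I(\varphi)=\int_M\varphi(\om^n-\om_\varphi^n)$. Hence, by \eqref{eq:Jensen},
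\begin{equation}\label{eq:Tian}
0\le\hat J_\om(\varphi)\le\int_M(\sup\varphi-\varphi)\,\om_\varphi^n
\le\frac1\alpha\Ent(\varphi)+C\qquad(\varphi\in\cH).
\end{equation}

We shall use Yau's theorem \cite{Yau}: every smooth positive volume form on $N$ of mass $\int_N\om_N^n$ is the top power of a K\"ahler form in $[\om_N]$. We also need the following two results, which hold on any compact K\"ahler manifold $(M,\om)$.

\begin{theorem}[Weinkove \cite{Wei}, Chen \cite{Ch00}]\label{thm:J}
If $[\theta]$ and $c_\theta[\om]-(n-1)[\theta]$ are K\"ahler classes, then $\hat J_\theta$ is bounded from below on $\cH$.
\end{theorem}

For a K\"ahler form $\theta$, the Main Theorem of \cite{Wei} gives a critical point of $\hat J_\theta$, and this is a minimum by \cite{Ch00}. The choice of $\theta$ in its class is irrelevant, since $\hat J_{dd^cg}(\varphi)=\int_Mg(\om_\varphi^n-\om^n)$ is bounded on $\cH$.

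\begin{theorem}\label{thm:path}
For $t\in[0,1]$, consider Chen's equation
\begin{equation}\label{eq:path}
t\big(s(\om_\varphi)-\underline s\big)=(1-t)(\tr_{\om_\varphi}\om-n),
\qquad\varphi\in\cH,\quad\sup\varphi=0 .
\end{equation}
\begin{enumerate}
\item[(a)] {\rm(Chen \cite{Ch18}, Hashimoto \cite{Has}, Zeng \cite{Zeng})} The set of $t\in[0,1)$ for which there is a solution contains $0$ and is open in $[0,1)$.
\item[(b)] {\rm(Berman-Berndtsson \cite{BB})} For $0<t<1$ there is at most one solution, and it minimizes $t\cK+(1-t)\hat J_\om$ on $\cH$.
\item[(c)] {\rm(Chen-Cheng \cite{CC1,CC2})} If $\varphi_j$ are solutions for parameters $t_j\to T>0$ and $\Ent(\varphi_j)$ is bounded, then a subsequence converges smoothly to a solution for the parameter $T$.
\end{enumerate}
\end{theorem}

\section{K-energy and pulled-back potentials}\label{sec:K}

Let
$$\cP:=\{\varphi_0+f^*u\ |\ u\in C^\infty(N;\R),\ \om_N+dd^cu>0\}.$$
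Each $\varphi\in\cP$ is smooth, and $\om_\varphi=f^*(\om_N+dd^cu)$ is semipositive. These forms all degenerate along $R_f$. Nevertheless they approximate any invariant K\"ahler metric well enough for our purposes.

\begin{lemma}\label{lem:approx}
Let $\varphi\in\cH^G$, and let $\chi$ be a smooth closed real $(1,1)$-form on $M$. There is a sequence $(\varphi_j)_{j\ge1}$ in $\cP$ with $\Ent(\varphi_j)\to\Ent(\varphi)$ and $\hat J_\chi(\varphi_j)\to\hat J_\chi(\varphi)$.
\end{lemma}

\begin{proof}
Write $\sigma=\om_\varphi$. Take a smooth $\eta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
$$\mu_j=a_j\Big(\eta(j\rho)\,\sigma^n+\big(1-\eta(j\rho)\big)f^*\om_N^n\Big),$$
where the constant $a_j$ is chosen so that $\int_M\mu_j=1$. The form $\mu_j$ is $G$-invariant, positive off $R_f$, and equal to $a_jf^*\om_N^n$ near $R_f$. So it is the pull-back of a smooth positive volume form on $N$, and Yau's theorem on $N$ gives $\varphi_j\in\cP$ with $\om_{\varphi_j}^n=\mu_j$. We have $a_j\to1$, so the functions $h_j=\mu_j/\sigma^n$ are uniformly bounded and tend to $1$ almost everywhere. By dominated convergence, $\Ent(\varphi_j)\to\Ent(\varphi)$ and $\|1-h_j\|\to0$, where $\|\cdot\|$ is the norm of $L^2(\sigma^n)$.

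Below, $C$ denotes constants independent of $j$. Let $\psi=\varphi_j-\varphi+\mathrm{const}$, normalized by $\int_M\psi\,\sigma^n=0$. For $t\in[0,1]$ put
$$\sigma_t=\sigma+t\,dd^c\psi\ge(1-t)\sigma,\qquad
e(t)=n\int_Md\psi\wedge d^c\psi\wedge\sigma_t^{n-1}=-\frac{d}{dt}\int_M\psi\,\sigma_t^n .$$
Since $e(t)\ge(1-t)^{n-1}e(0)$, the Poincar\'e inequality of the fixed metric $\sigma$ yields
$$C^{-1}\|\psi\|^2\le\frac{e(0)}n\le\int_0^1e(t)\,dt
=\int_M\psi\,(1-h_j)\,\sigma^n\le\|\psi\|\,\|1-h_j\| .$$
Hence $\|\psi\|$ and $\int_0^1e(t)\,dt$ both tend to $0$ as $j\to\infty$.

Now let $\gamma(t)=\hat J_\chi(\varphi+t\psi)$. By \eqref{eq:J} we have $|\gamma'(0)|\le C\|\psi\|$ and, after an integration by parts,
$$\gamma''(t)=n\int_Md\psi\wedge d^c\psi\wedge
\big(c_\chi\sigma_t^{n-1}-(n-1)\chi\wedge\sigma_t^{n-2}\big).$$
From $\pm(1-t)\chi\le C(1-t)\sigma\le C\sigma_t$ we get $(1-t)|\gamma''(t)|\le Ce(t)$. Taylor's formula then gives
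$$|\hat J_\chi(\varphi_j)-\hat J_\chi(\varphi)|
=\Big|\gamma'(0)+\int_0^1(1-t)\gamma''(t)\,dt\Big|
\le C\|\psi\|+C\int_0^1e(t)\,dt,$$
which tends to $0$.
\end{proof}

From now on $\chi:=-f^*\Ric(\om_N)$, a smooth form in the class $f^*K_N$.

\begin{lemma}\label{lem:key}
Assume that $\cK^N$ is bounded from below, and let $1<\delta<\lct(B_f)$. Then there is a constant $C$ such that
$$\hat J_\chi\ge-\frac{\delta}{\delta-1}\Ent-C\qquad\text{on }\cH^G .$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:approx} it is enough to prove the inequality on $\cP$. Let $\varphi=\varphi_0+f^*u\in\cP$. Pull back by $f$ the integrals \eqref{eq:J} and \eqref{eq:CT} which define $\cK^N(u)$. Since $f^*\om_N^n=\rho\,\om^n$, we find
$$|G|\,\cK^N(u)=\Ent(\varphi)-\int_M\log\rho\ \om_\varphi^n
+\hat J_\chi(\varphi)-\hat J_\chi(\varphi_0).$$
The left-hand side is bounded from below. By \eqref{eq:Jensen} with $g=(1-\delta)\log\rho$, together with \eqref{eq:rho},
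$$-\int_M\log\rho\ \om_\varphi^n\le\frac{1}{\delta-1}\Ent(\varphi)+C .$$
Combining the two displays proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that the K-energy controls the entropy on $\cH^G$. Define
$$\theta:=-\delta_0\Ric(\om)-(\delta_0-1)\chi .$$
By \eqref{eq:CT} and linearity,
\begin{equation}\label{eq:split}
\delta_0\,\cK=\delta_0\Ent+(\delta_0-1)\hat J_\chi+\hat J_\theta .
\end{equation}
The class of $\theta$ is $\delta_0K_M-(\delta_0-1)f^*K_N=f^*(K_N+B_{\delta_0})$. So $[\theta]$ and $c_\theta[\om]-(n-1)[\theta]$ are the pull-backs of the classes \eqref{eq:nef}, and are nef. Since $c_{\theta+\epsilon\om}=c_\theta+n\epsilon$, replacing $\theta$ by $\theta+\epsilon\om$ adds $\epsilon[\om]$ to each of them. Thus Theorem \ref{thm:J} applies to $\theta+\epsilon\om$ for every $\epsilon>0$, and by \eqref{eq:Tian}
$$\hat J_\theta\ge-\epsilon\hat J_\om-C_\epsilon\ge-\frac\epsilon\alpha\Ent-C_\epsilon'
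\qquad\text{on }\cH .$$
Fix $\delta\in(\delta_0,\lct(B_f))$, and insert this bound and Lemma \ref{lem:key} in \eqref{eq:split}. The resulting coefficient of $\Ent$ is
$$\kappa:=\delta_0-\frac{(\delta_0-1)\delta}{\delta-1}-\frac\epsilon\alpha
=\frac{\delta-\delta_0}{\delta-1}-\frac\epsilon\alpha .$$
We choose $\epsilon$ so small that $\kappa>0$, and obtain
\begin{equation}\label{eq:coercive}
\delta_0\,\cK\ge\kappa\Ent-C\qquad\text{on }\cH^G .
\end{equation}

Now let $\varphi$ solve \eqref{eq:path} for some $t\in(0,1)$. The equation is $G$-invariant, so $\varphi\in\cH^G$ by the uniqueness in Theorem \ref{thm:path}(b). Comparing the minimizer $\varphi$ with the potential $0$, and using $\hat J_\om\ge0$, we get
$$t\cK(\varphi)\le t\cK(\varphi)+(1-t)\hat J_\om(\varphi)\le0 .$$
By \eqref{eq:coercive}, $\Ent(\varphi)\le C/\kappa$, independently of $t$.

Let $T$ be the supremum of those $t\in[0,1)$ for which \eqref{eq:path} is solvable. By Theorem \ref{thm:path}(a), $T>0$. By (c) and the entropy bound, there is a $G$-invariant solution for $t=T$. By (a) again, $T=1$. This solution is the required cscK metric. \qed

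\section{Applications and Examples}\label{sec:examples}

\subsection{Dihedral coverings}
Theorem \ref{thm:main} allows branching divisors without normal crossings. For instance, the simple dihedral coverings of Catanese-Perroni \cite{CP}, of degree $2p\ge6$, have $B_f=\frac12\{a^2=F^p\}$. This divisor is singular only along $a=F=0$, where $a$ and $F$ are part of a system of local coordinates. The threshold of $x^2-y^p$ is $\frac12+\frac1p$, so $\lct(B_f)=1+\frac2p$.

Over $\pr^n$, with $\deg F=2k$ and $\deg a=pk$, both classes in \eqref{eq:nef} have degree $\delta_0pk-n-1$. So Theorem \ref{thm:main} applies when $(p+2)k>n+1$. This includes the cases $p=3$, $k=1$, $n=2,3$ singled out in \cite[Section 6.3]{ADS}.

\subsection{Proof of Proposition \ref{prop:counter}}
Let $V$ be the space of polynomials $P(x)$ of degree at most $4$. The quotient of $(\pr^1)^4$ by $S_4$ is the map
$$(\pr^1)^4\to\pr(V)=\pr^4,\qquad(w_1,\dots,w_4)\mapsto\Big[\prod_{w_i\ne\infty}(x-w_i)\Big].$$
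We twist it over an elliptic curve. Let $\lambda\in\Lambda=\Z+\sqrt{-1}\,\Z$ act by
$$z\mapsto z+\lambda,\qquad w_i\mapsto w_i+\bar\lambda,\qquad P(x)\mapsto P(x-\bar\lambda).$$
The quotient map is equivariant, so it induces an $S_4$-covering of compact manifolds
$$f:\ M=\big(\C\times(\pr^1)^4\big)/\Lambda\ \longrightarrow\ N=\big(\C\times\pr(V)\big)/\Lambda .$$
We exhibit K\"ahler forms on $N$ in (2) below. Then $M$ is K\"ahler by the patching argument of Section \ref{sec:prelim}.

\medskip
\noindent(1) \emph{The classes \eqref{eq:nef} vanish.}
The Jacobian of $f$ is the Vandermonde determinant. Hence $R_f=\sum_{i<j}\{w_i=w_j\}$ and $B_f=\frac12\Delta$, where $\Delta$ is defined by the discriminant $\disc(P)$, a form of degree $6$ on $V$. Let $\Omega$ be the standard nowhere vanishing section of $K_{\pr^4}\otimes\mathcal O(5)$. Translations of $x$ act on $V$ with determinant $1$ and preserve the discriminant. So $(dz\wedge\Omega)^{\otimes6}/\disc^5$ descends to a meromorphic section of $6K_N$, with divisor $-5\Delta$. Therefore the class of $K_N+B_{5/3}=K_N+\frac56\Delta$ is zero, and so is the second class in \eqref{eq:nef}.

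\medskip
\noindent(2) \emph{The K-energy of $N$ is bounded from below.}
The reason is that $N$ degenerates to the cscK manifold $\C/\Lambda\times\pr^4$. This principle is due to Chen \cite{Ch4} (see also Tosatti \cite{Tos}), and here it can be checked by hand. For $\epsilon>0$ put
$$\Phi_\epsilon(z,P)=\log\sum_{k=0}^4\epsilon^{2k}|P^{(k)}(\bar z)|^2,\qquad
\om_\epsilon=dd^c\big(|z|^2+\Phi_\epsilon\big).$$
The function $\Phi_\epsilon$ is $\Lambda$-invariant and logarithmically homogeneous in $P$, so $\om_\epsilon$ is a closed $(1,1)$-form on $N$. In the homogeneous coordinates $q_k=\epsilon^kP^{(k)}(0)$, Taylor's formula gives
$$\om_\epsilon=dd^c\big(|z|^2+\log|e^{\epsilon\bar zS}q|^2\big),\qquad
S(q_0,\dots,q_4):=(q_1,\dots,q_4,0).$$
The compact set $\{|z|\le2\}\times\pr^4$ maps onto $N$. On this set the last expression is smooth in $\epsilon\in[0,1]$, and at $\epsilon=0$ it is the product of a flat metric and the Fubini-Study metric. Hence there is $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$, the form $\om_\epsilon$ is K\"ahler and its scalar curvature is within $O(\epsilon)$ of a constant. It follows that
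$$|s(\om_\epsilon)-\underline s|\le C\epsilon .$$

Take $\om_N=\om_{\epsilon_0}$. The function $u_\epsilon=\Phi_\epsilon-\Phi_{\epsilon_0}$ is smooth on $N$, and it satisfies $\om_\epsilon=\om_N+dd^cu_\epsilon$ and $0\le\partial_\epsilon u_\epsilon\le8/\epsilon$. Therefore
$$\Big|\frac{d}{d\epsilon}\cK^N(u_\epsilon)\Big|
=\Big|\int_N\partial_\epsilon u_\epsilon\,\big(s(\om_\epsilon)-\underline s\big)\,\om_\epsilon^5\Big|\le C,$$
so $\cK^N(u_\epsilon)\ge-C_0$ for all $\epsilon\in(0,\epsilon_0]$. Also, the Mabuchi distance satisfies $\dist(0,u_\epsilon)\le C\log(\epsilon_0/\epsilon)$.

Chen's inequality \cite[Corollary 1.2]{BB} states that, for any two K\"ahler potentials $u$ and $u'$, with $\om'=\om_N+dd^cu'$,
$$\cK^N(u)\ge\cK^N(u')-\dist(u,u')\,\|s(\om')-\underline s\|_{L^2(\om')} .$$
Taking $u'=u_\epsilon$ gives
$$\cK^N(u)\ge-C_0-C\epsilon\big(\dist(u,0)+C\log(\epsilon_0/\epsilon)\big).$$
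Letting $\epsilon\to0$, we conclude that $\cK^N(u)\ge-C_0$ for every $u$.

\medskip
\noindent(3) \emph{There is no cscK metric on $M$.}
Let $\xi$ be a holomorphic vector field on $M$ which has a zero. Its $\partial_z$-component is a holomorphic function on $M$, hence constant, hence $0$. Thus
$$\xi=\sum_{i=1}^4Q_i(z,w_i)\,\partial_{w_i},\qquad Q_i(z+\lambda,w+\bar\lambda)=Q_i(z,w)
\quad(\lambda\in\Lambda),$$
where each $Q_i$ has the form $a(z)w^2+b(z)w+c(z)$ with entire coefficients.

Suppose an entire function $g$ satisfies $g(z+\lambda)-g(z)=A\bar\lambda$ for a constant $A$ and all $\lambda\in\Lambda$. Then $g'$ is periodic, so $g$ is affine, and comparing $\lambda=1$ with $\lambda=\sqrt{-1}$ shows that $A=0$ and that $g$ is constant. We apply this to the three coefficients in turn. First, $a$ is periodic, hence constant. Next, $b(z+\lambda)-b(z)=-2a\bar\lambda$, so $a=0$ and $b$ is constant. Finally, $c(z+\lambda)-c(z)=-b\bar\lambda$, so $b=0$ and $c$ is constant. Conversely, every field $\sum_ic_i\partial_{w_i}$ with $c_i\in\C$ descends to $M$ and vanishes where $w_1=\dots=w_4=\infty$. These are therefore exactly the holomorphic vector fields with zeros.

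By the Matsushima-Lichnerowicz theorem \cite{Lic} (see also \cite{LeS}), on a compact cscK manifold the Lie algebra of holomorphic vector fields with zeros is the complexification of the algebra of Killing fields with zeros. So if $M$ had a cscK metric, some nontrivial flow $w_i\mapsto w_i+tc_i$, $t\in\R$, would consist of isometries. Say $c_1\ne0$, and take two distinct points which differ only in the coordinate $w_1$. As $t\to\infty$, both $w_1$-coordinates tend to $\infty\in\pr^1$, so the distance between the two points tends to $0$. This is a contradiction. \qed

\begin{remark}
In this example $\rho$ is locally comparable to $\prod_{i<j}|w_i-w_j|^2$, which is homogeneous of degree $12$ in the three complex variables transverse to the small diagonal. So \eqref{eq:rho} fails for $\delta\ge\frac32$, and $\lct(B_f)\le\frac32<\frac53$, in agreement with Theorem \ref{thm:main}. The example uses the hypothesis of \cite[Theorem 1.1]{ADS} as stated, namely a lower bound for $\cK^N$. We make no claim about the range $\delta_0\ge\lct(B_f)$ under the stronger hypothesis that $\om_N$ is cscK.
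\end{remark}

\end{document}
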